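\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{tm}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathcal D}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large\bf Generalized Bochner theorem with one invariant subspace:
elliptic grids and the van Diejen operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be a finite or infinite set of complex numbers, and let $L$ be a matrix indexed by $Z$ with at most $d$ nonzero entries in each row and column. For infinite $Z$ the pattern of nonzero entries is taken to be symmetric. Suppose that $L$ preserves the polynomials of degree at most $N$ for a \emph{single} value of $N$, the dimension and codimension of this space being at least $10d^2$. We prove that: (i) $L$ is a difference operator along an algebraic curve of bidegree at most $(d,d)$; (ii) if $L$ is a band matrix, or if $Z$ is real with finitely many accumulation points, then after a rational change of variable of bounded degree the grid is parametrized by the Weierstrass function, possibly degenerate, and $L$ has constant steps; (iii) if $L$ is irreducible and tridiagonal, it is the elliptic van Diejen operator or a limit of such operators. In (iii) dimension and codimension $11$ are enough, and three suitably spaced invariant subspaces already force the Askey--Wilson case.
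\end{abstract}

\section{Introduction}

Bochner's theorem \cite{Bo} describes the second-order differential operators which have a polynomial eigenfunction of every degree. Its discrete counterpart concerns the equation
\begin{equation}\label{three}
A(s)P(z(s+1))+B(s)P(z(s))+C(s)P(z(s-1))=\lambda P(z(s)),
\end{equation}
in which the grid $z(s)$ is unknown as well as the coefficients.

The Askey--Wilson polynomials \cite{AW} solve \eqref{three} on quadratic and $q$-quadratic grids. Gr\"unbaum and Haine \cite{GH} and Ismail \cite{Is} characterized them on these grids. Leonard \cite{Leo} and Terwilliger \cite{Ter} treated arbitrary finite grids, and Vinet and Zhedanov \cite{VZ} arbitrary infinite ones. For differential operators of higher order with orthogonal polynomial eigenfunctions, the classification was recently completed by Castillo and Shapiro \cite{CS}. All these results require solutions of all degrees.

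Turbiner \cite{Tu} posed a wider form of Bochner's problem. Let $\Pi_N$ be the space of polynomials of degree at most $N$. One asks for the operators which preserve $\Pi_N$ for just one $N$; they are called quasi-exactly solvable. For differential operators the answer is given by the enveloping algebra of $sl_2$, and on the exponential grid by its $q$-deformation \cite{Tu,WZ}. Sklyanin's difference operators \cite{Sk} give examples on elliptic grids. Rains and Ruijsenaars \cite{RR} characterized the algebra they generate and showed that its quadratic elements are van Diejen operators \cite{vD}. Degenerate van Diejen operators have also been characterized by raising properties on Askey--Wilson grids \cite{TVZ}. In these works the grid is prescribed. Elliptic grids, known from biorthogonal rational functions \cite{SZ}, do arise at an intermediate step of \cite{VZ}, but are then excluded by the solutions of higher degree.

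This leaves the question of which grids, and which operators on them, admit one invariant space $\Pi_N$. We study it without prescribing the grid, the order of the operator, or even which points are neighbours.

Let $Z\subset\C$ consist of $M\le\infty$ points, and put
\begin{equation}\label{L}
(Lf)(x)=\sum_{y\in Z}L_{xy}f(y),\qquad x\in Z .
\end{equation}
The \emph{support} of $L$ is the set of pairs $(x,y)$ with $L_{xy}\ne0$. We call $L$ \emph{$d$-sparse} if every row and column has at most $d$ nonzero entries. When $M=\infty$ we always assume that the support is symmetric, as it is for an irreducible equation \eqref{three}. We say that $L$ \emph{preserves} $\Pi_N$ if there is a linear map $T:\Pi_N\to\Pi_N$ with $Lf=Tf$ on $Z$ for all $f\in\Pi_N$. No orthogonality or simplicity of the spectrum is assumed.

We show first that $L$ is a difference operator along an algebraic curve (Theorem 1). For equation \eqref{three} the answer is the van Diejen operator and its limits (Theorem 2), and the Askey--Wilson case is forced by three invariant spaces instead of all of them (Theorem 3). The main result, Theorem 4, says that elliptic grids and their degenerations are the only possibility, up to a rational change of variable, for band matrices of every order and for all sparse matrices on real grids with finitely many accumulation points.

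Several ideas are borrowed. The count of multiplicities in Lemma 1 is of the kind used by Polishchuk and Spielman \cite{PS}. The use of B\'ezout's theorem to prove symmetry comes from \cite{VZ}. The relation between difference operators and curves on ruled surfaces is developed by Rains \cite{Ra}. Section 4 uses the graph of a generic point of a correspondence \cite{Kr}, a growth estimate familiar for pseudogroups of isometries of the line \cite{GLP}, and a theorem of Trofimov \cite{Tr}.

\section{Reduction to an algebraic curve}

We begin with a duality for finite $M$. Put $\pi(x)=\prod_{z\in Z}(x-z)$. A function $h$ on $Z$ belongs to $\Pi_N$ exactly when $\sum_x g(x)h(x)/\pi'(x)=0$ for all $g\in\Pi_{M-N-2}$. Hence $L$ preserves $\Pi_N$ if and only if the matrix
\begin{equation}\label{dual}
L^\sharp_{yx}=\pi'(y)L_{xy}/\pi'(x)
\end{equation}
preserves $\Pi_{M-N-2}$. This transposes the support and interchanges dimension and codimension.

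The curve is supplied by the following lemma.

\begin{lem}
Let $K\ne0$ be a matrix on $Z$ whose row $x$ has $d_x\le d$ nonzero entries. Suppose that $n\ge2d$ and
$$\sum_yK_{xy}y^j=k_j(x),\qquad k_j\in\Pi_m,\quad 0\le j\le n,\quad x\in Z.$$
Let $\rho$ be the least integer for which there are polynomials $w_0,\dots,w_\rho$, not all zero, with
\begin{equation}\label{rec}
\sum_{j=0}^\rho w_jk_{i+j}=0,\qquad 0\le i\le n-\rho .
\end{equation}
Choose the $w_j$ without a common factor, and put
$$W(x,y)=\sum_jw_j(x)y^j,\qquad e=\max_j\deg w_j,\qquad \delta=\rho m-e(n-2\rho+2).$$
Then $n-2\rho+2\ge0$, the polynomial $W$ vanishes on the support of $K$, all $d_x\le\rho$, and
\begin{equation}\label{count}
\sum_{x\in Z}(\rho-d_x)\le\delta .
\end{equation}
Moreover, there is a nonzero polynomial $\Delta$ of degree at most $\delta$ such that
\begin{equation}\label{det}
\det(k_{i+j})_{0\le i,j<\rho}=\Delta\, w_\rho^{\,n-2\rho+2}.
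\end{equation}
\end{lem}

{\it Proof}. The $k_j$ are not all zero, so $\rho\ge1$. Consider the matrix
$$H=(k_{i+j}),\qquad 0\le i\le\rho-1,\quad 0\le j\le n-\rho+1 .$$
Its rows are independent over $\C(x)$, since a dependence would be a relation \eqref{rec} of order $\rho-1$. In particular $n-2\rho+2\ge0$, and so $n-\rho\ge d-1$. On $Z$ relation \eqref{rec} reads $\sum_yK_{xy}W(x,y)y^i=0$. By the Vandermonde determinant, $W$ vanishes on the support. Since $W(x,\cdot)$ is never the zero polynomial, $d_x\le\rho$.

Let $S$ be the matrix whose rows are the coefficient vectors of the polynomials $y^iW$, $0\le i\le n-2\rho+1$. By \eqref{rec} we have $HS^t=0$, and the ranks of $H$ and $S$ add up to their common number of columns. Therefore each maximal minor of $H$ equals the complementary minor of $S$ times $\pm\Delta$, with one nonzero rational function $\Delta$. The first $\rho$ columns of $H$ give \eqref{det}.

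Multiplication by a nonzero polynomial is injective. Hence $S(x)$ has full rank for every $x\in\C$, and so has the coefficient of $x^e$ in $S$. Thus the maximal minors of $S$ have no common zero, and one of them has degree exactly $e(n-2\rho+2)$. It follows that $\Delta$ is a polynomial of degree at most $\delta$.

At $x\in Z$ the matrix $H(x)$ has rank at most $d_x$. All its maximal minors, and hence $\Delta$, vanish there to order at least $\rho-d_x$. This gives \eqref{count}. $\Box$

\medskip
Now let $L\ne0$ be $d$-sparse and preserve $\Pi_N$, where
\begin{equation}\label{range}
N+1\ge10d^2,\qquad M-N-1\ge10d^2 .
\end{equation}
We apply Lemma 1 to $L$ with $n=m=N$. Then
$$\delta=(\rho-e)N+2e(\rho-1)=(\rho-e)(N-2\rho+2)+2\rho(\rho-1).$$
Call a row \emph{full} if it has $\rho$ nonzero entries. These entries then occupy all the roots of $W(x,\cdot)$. Full columns are defined in the same way.

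Suppose first that $M$ is finite. By \eqref{dual} we may assume $N+1\le M/2$, because the conclusions about the support will be symmetric in $x$ and $y$. From \eqref{count} we get $(\rho-d)M\le\rho N<\rho M/2$, so $\rho<2d$.

The support has at least $\rho M-\delta$ points. There are at most $\rho$ values of $y$ with $W(\cdot,y)\equiv0$, and every other column has at most $e$ nonzero entries. Hence $\rho M-\delta\le eM+\rho d$, that is,
$$(\rho-e)(M-N)\le2e(\rho-1)+\rho d .$$
If $e<\rho$, the right side is less than $10d^2$, contrary to \eqref{range}. If $e>\rho$, then $\delta\ge0$ gives $N\le2\rho^2-2<8d^2$, again contrary to \eqref{range}. So $e=\rho$ and $\delta=2\rho(\rho-1)<8d^2$.

All but $\delta$ rows are full. In particular $\rho\le d$, $w_\rho\ne0$, and $W$ is squarefree. It has no factor $y-c$, since the column $c$ would then contain at least $M-\delta>d$ nonzero entries. Each column thus has at most $\rho$ nonzero entries. Their total number is at least $\rho M-\delta$, so all but $\delta$ columns are full.

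Suppose next that $M=\infty$. By \eqref{count} all but finitely many rows are full. As before, $\rho\le d$ and $W$ is squarefree with no factor in one variable. Each irreducible factor of $W$ vanishes at infinitely many points of the support. The support is symmetric, so by B\'ezout's theorem this factor divides $W(y,x)$. Hence $W(y,x)=\pm W(x,y)$. Again $e=\rho$ and $\delta=2\rho(\rho-1)$.

For a polynomial $W=\sum w_{ij}x^iy^j$ of degree $\rho\le N$ in each variable, define
\begin{equation}\label{DN}
\D_N(W)=\Big\{T\in\operatorname{End}\Pi_N:\ \sum_{i,j}w_{ij}x^i\,T(x^jf)=0\ \text{ for all } f\in\Pi_{N-\rho}\Big\}.
\end{equation}
If $W$ vanishes on the support of $L$, the sum in \eqref{DN} vanishes on $Z$. Its degree is at most $N+\rho<M$, so it is zero. We have proved the following.

\begin{tm}
Let $L\ne0$ be $d$-sparse and preserve $\Pi_N$, with \eqref{range}. Then $L$ is supported on a curve $W(x,y)=0$, where $W$ is squarefree, has no factor in one variable, and has the same degree $\rho\le d$ in $x$ and in $y$. At most $2\rho(\rho-1)$ rows and $2\rho(\rho-1)$ columns are not full. The operator $T$ belongs to $\D_N(W)$.
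\end{tm}

Conversely, let $T\in\D_N(W)$, and let $W(x,\cdot)$ have $\rho$ distinct roots. The functional $f\mapsto(Tf)(x)$ annihilates the multiples of $W(x,\cdot)$. Lagrange interpolation gives
\begin{equation}\label{res}
(Tf)(x)=\sum_{y:\,W(x,y)=0}a(x,y)f(y),
\end{equation}
where $a$ is a rational function on the curve. So $T$ defines a sparse matrix preserving $\Pi_N$ on any set of such points $x$ which is closed under the steps $x\to y$ with $a(x,y)\ne0$. These operators are easy to count.

\begin{lem}
Let $W$ be squarefree, of degree $\rho\le N$ in each variable. If each irreducible factor of $W$ has equal degrees in $x$ and $y$, then $\dim\D_N(W)=\rho^2$.
\end{lem}

{\it Proof}. By the K\"unneth formula and Serre duality on $\mathbb P^1\times\mathbb P^1$, the space \eqref{DN} is the kernel of multiplication by $W$,
$$H^1(\mathcal O(N,-N-2))\longrightarrow H^1(\mathcal O(N+\rho,\rho-N-2)).$$
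The two spaces have dimensions $(N+1)^2$ and $(N+1)^2-\rho^2$. The cokernel embeds in $H^1$ of the restriction of the second bundle to the curve. This group is dual to the space of sections of $\mathcal O(-N-2,N)$ on the curve. The latter bundle has negative degree on every component, and the curve is reduced, so there are no sections. $\Box$

\section{Three-point case. The van Diejen operator}

In this section $Z=\{z(s)\}$, where $s$ runs over an interval of $M$ integers and the points $z(s)$ are distinct. The operator $L$ is the left side of \eqref{three}, with the terms that leave the interval omitted. We assume that $L$ is \emph{irreducible}: $A(s)C(s+1)\ne0$ whenever $s$ and $s+1$ are in the interval. Let $L$ preserve $\Pi_N$, where
\begin{equation}\label{range3}
N+1\ge11,\qquad M-N-1\ge11 .
\end{equation}

The commutator $K_{xy}=(y-x)L_{xy}$ maps $\Pi_{N-1}$ into $\Pi_{N+1}$. Its rows have two nonzero entries, except at the ends of the interval, where they have one. We apply Lemma 1 to $K$ and denote the resulting polynomial by $\Phi$. Clearly $\rho\ge2$, and \eqref{count} gives $\rho=2$ if $M=\infty$.

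If $M$ is finite, we may assume $M\ge2N+2$ by duality. Then \eqref{count} becomes
$$(\rho-2)M+2\le\rho(N+1)-e(N+1-2\rho).$$
This excludes $\rho\ge4$. For $\rho=3$ it gives $e(N-5)\le N-1$, so $e\le1$. Counting the support by columns, we would then get $2M-2\le M+6$, which is false. So $\rho=2$, and the inequality gives $e(N-3)\le2N$, that is, $e\le2$.

In both cases the roots of $\Phi(z(s),\cdot)$ at an interior point $s$ are $z(s\pm1)$. As in Section 2, $\Phi$ is squarefree and has no factor in one variable. Each irreducible factor vanishes at $M-2>8$ or more points of the support, and these points also satisfy $\Phi(y,x)=0$. By B\'ezout's theorem, $\Phi(y,x)=\pm\Phi(x,y)$. The minus sign is impossible, because $z(s)$ is not a root of $\Phi(z(s),\cdot)$.

Thus $\Phi$ is a symmetric biquadratic polynomial. It is irreducible or is a product of two factors of bidegree $(1,1)$. The polynomial $W=(y-x)\Phi$ vanishes on the support of $L$ and satisfies the conditions of Lemma 2. Hence
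\begin{equation}\label{nine}
T\in\D_N(W),\qquad \dim\D_N(W)=9 .
\end{equation}

Suppose that the curve $\Phi=0$ is smooth in $\mathbb P^1\times\mathbb P^1$. It then has the Euler--Baxter parametrization \cite{Bax}
$$x=\varphi(u),\qquad y=\varphi(u+\eta).$$
Here $\varphi$ is an even elliptic function of order two with poles $\pm b$, and $2\eta$ is not a period. Consequently $z(s)=\varphi(u_0+s\eta)$. Let $\sigma$ be the Weierstrass sigma function, and write $\sigma(u\pm b)=\sigma(u+b)\sigma(u-b)$. The substitution
\begin{equation}\label{gauge}
F(u)=\sigma(u\pm b)^Nf(\varphi(u))
\end{equation}
identifies $\Pi_N$ with the space $\Theta_N$ of even entire functions having the quasi-periodicity of $\sigma(u)^{2N}$. By \eqref{res}, any $T\in\D_N(W)$ takes the form
\begin{equation}\label{vD}
(TF)(u)=\mathcal A(u)F(u+\eta)+\mathcal A(-u)F(u-\eta)+\mathcal B(u)F(u),
\end{equation}
where $\mathcal B(u)$ and $\mathcal A(u)\sigma(u+\eta)^{2N}/\sigma(u)^{2N}$ are elliptic and $\mathcal B$ is even.

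Take $F_u(v)=\sigma(v\pm u)\sigma(v\pm(u-\eta))G(v)$ with $G\in\Theta_{N-2}$. This element of $\Theta_N$ depends holomorphically on $u$, so the function
$$(TF_u)(u)=\mathcal A(u)\sigma(\eta)\sigma(2\eta)\sigma(2u)\sigma(2u+\eta)G(u+\eta)$$
is entire. Since $G$ is arbitrary, $\mathcal A(u)\sigma(2u)\sigma(2u+\eta)$ is entire. Its quasi-periodicity shows that it is a theta function of order eight, and
\begin{equation}\label{A}
\mathcal A(u)=\kappa\,\frac{\prod_{j=1}^8\sigma(u+a_j)}{\sigma(2u)\sigma(2u+\eta)},\qquad \sum_{j=1}^8a_j=2(1-N)\eta .
\end{equation}

The function $\mathcal B$ must cancel the poles of the first two terms of \eqref{vD}. This determines it up to an additive constant. The functions \eqref{A} form a space of dimension eight, so by \eqref{nine} all of them occur. Formulas \eqref{vD} and \eqref{A} define the one-variable van Diejen operator, with its eight couplings subject to one linear relation \cite{vD,RR}.

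If the curve $\Phi=0$ is singular, we approximate $\Phi$ by smooth symmetric biquadratics $\Phi_\varepsilon$. The spaces $\D_N((y-x)\Phi_\varepsilon)$ are kernels of linear maps depending continuously on $\Phi_\varepsilon$. Their dimension is $9$, also in the limit. Hence they converge to $\D_N(W)$. We can conclude:

\begin{tm}
Let an irreducible three-point operator on an arbitrary grid preserve one space $\Pi_N$, with \eqref{range3}. Then $\Phi(z(s),z(s+1))=0$ for a symmetric biquadratic $\Phi$. If this curve is smooth, then $z(s)=\varphi(u_0+s\eta)$, and the substitution \eqref{gauge} turns $T$ into the van Diejen operator \eqref{vD}, \eqref{A}. Otherwise $T$ is a limit of such operators. Conversely, every coefficient \eqref{A} belongs to an operator \eqref{vD} which preserves $\Theta_N$.
\end{tm}

Assume now that $L$ preserves $\Pi_N$ for three values $N_1<N_2<N_3$ in the range \eqref{range3}. Assume also that they are not all of the same parity and that $N_3-N_1\ge9$.

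Write $\Phi=w_2(x)y^2+w_1(x)y+w_0(x)$. For each $N=N_i$ relation \eqref{rec} holds with these coefficients, since it holds on $Z$ and has degree at most $N+3<M$. So Lemma 1 applies with $\rho=e=2$ and $\delta=8$. By \eqref{det},
$$k_0k_2-k_1^2=\Delta_1w_2^{N_1-3}=\Delta_3w_2^{N_3-3},\qquad \deg\Delta_1\le8 .$$
Hence $w_2$ is constant, and we can write
$$\Phi=x^2+y^2-(q+q^{-1})xy+\alpha(x+y)+\beta .$$
The grid satisfies $z(s+1)+z(s-1)=(q+q^{-1})z(s)-\alpha$, so it is an Askey--Wilson grid. If $q\ne\pm1$, the powers $q^j$, $0\le j<M$, are distinct, since otherwise the grid would repeat a point.

Now $W=y^3+c_1y^2+c_2y+c_3$, where $c_i$ is a polynomial in $x$ of degree at most $i$. Put $m_j=Tx^j$ for $j\le N_3$, and extend this sequence by the recurrence
$$m_{j+3}+c_1m_{j+2}+c_2m_{j+1}+c_3m_j=0 ,$$
which it satisfies by \eqref{nine}. Then $m_j=Lx^j$ on $Z$ for all $j$. The number $r=\max_j(\deg m_j-j)$ is finite. The coefficients $t_j$ of $x^{j+r}$ in $m_j$ form a nonzero solution of the recurrence with characteristic roots $1,q,q^{-1}$.

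If $r\ge1$, then $t_j=0$ at $j=N_1,N_2,N_3$. This is impossible for $q\ne\pm1$, when $t_j=\gamma_0+\gamma_1q^j+\gamma_2q^{-j}$. It is impossible for $q=1$, when $t_j$ is quadratic in $j$. For $q=-1$ we have $t_j=\gamma_0+(-1)^j(\gamma_1+\gamma_2j)$, and it is excluded by the parity condition. So $r\le0$, and we obtain:

\begin{tm}
Let an irreducible three-point operator preserve $\Pi_N$ for three values $N_1<N_2<N_3$ in the range \eqref{range3}, not all of the same parity, with $N_3-N_1\ge9$. Then the grid is an Askey--Wilson grid, and the operator preserves $\Pi_n$ for every $n$.
\end{tm}

When the eigenvalues are distinct, the eigenpolynomials are therefore the Askey--Wilson polynomials or their special and limiting cases \cite{Leo,VZ}.

\section{General case. Uniformization of the grid}

We return to a $d$-sparse matrix $L\ne0$ which preserves $\Pi_N$, with \eqref{range}. Let $W$ be the polynomial of Theorem 1. We assume one of the following conditions:

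\medskip
(a) $Z\subset\R$, and $Z$ has at most $\ell$ accumulation points in $\R$;

(b) $Z=\{z(s)\}$ is numbered by an interval of integers, and $L_{z(s)z(s')}=0$ for $|s-s'|>d$.

\medskip\noindent
In case (b) we put $\ell=0$. ``Bounded'' will mean bounded in terms of $d$ and $\ell$ only.

Let $\wp(u)$ be a Weierstrass function with arbitrary invariants $g_2,g_3$. We allow the degenerate cases, in which $\wp$ is trigonometric or equals $u^{-2}$. Denote by $E_\eta$ the closure in $\mathbb P^1\times\mathbb P^1$ of the set of points $(\wp(u),\wp(u+\eta))$. We shall prove the following property.

\medskip\noindent
(U) \emph{There are a nonconstant rational function $R$ of degree at most $C$, a function $\wp$, and steps $\eta_1,\dots,\eta_d$ such that $W(x,y)=0$ implies}
$$(R(x),R(y))\in E_{\eta_1}\cup\dots\cup E_{\eta_d}.$$
\emph{In case (b), moreover, $\eta_i=m_i\eta$ with integers $|m_i|\le C$.}

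\medskip
Let $V$ be the squarefree part of $W(x,y)W(y,x)$. We make $\C$ into a graph by joining $x$ and $y$ when $V(x,y)=0$. Call $x\in Z$ \emph{regular} if its row and its column are full. The neighbours of a regular point lie in $Z$, and fewer than $4d^2$ points of $Z$ are irregular.

\begin{lem}
There are a set $\Sigma\subset\C$ of bounded size and a bounded number $\kappa$ with the following property. If $x\in Z$ is at distance greater than $n$ from $\Sigma$ in this graph, then the ball of radius $n$ about $x$ lies in $Z$. It has at most $2\kappa(2n+1)^\kappa$ points in case (a), and at most $2dn+1$ points in case (b).
\end{lem}

{\it Proof}. In case (b) it is enough to take for $\Sigma$ the irregular points.

Consider case (a). Each irreducible factor of $W$ has more than $2d^2$ real zeros, one for each full row. By B\'ezout's theorem it is proportional to its complex conjugate. So we may take $V$ real.

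Let $\Sigma_0$ consist of the irregular points, the accumulation points of $Z$, and the real $x$ for which $V(x,\cdot)$ has fewer than $\deg_yV$ distinct roots. Let $\Sigma$ consist of $\Sigma_0$ and its neighbours. In each component of $\R\setminus\Sigma_0$, number the points of $Z$ in increasing order by consecutive integers $\iota(x)$.

Let $J$ be a component of $\R\setminus\Sigma$ which meets $Z$. Over $J$ the roots $y=\psi(x)$ of $V$ are simple. They are real at a point of $Z$, hence real on all of $J$. The interval $\psi(J)$ avoids $\Sigma_0$. By the symmetry of $V$, this implies $\partial_xV(x,\psi(x))\ne0$, so $\psi$ is strictly monotone. Neither $x$ nor $\psi(x)$ is irregular, so $x\in Z$ if and only if $\psi(x)\in Z$. Thus $\psi$ takes consecutive points of $Z$ to consecutive points:
\begin{equation}\label{iota}
\iota(\psi(x))=\pm\iota(x)+c_{J,\psi},\qquad x\in Z\cap J .
\end{equation}

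Let $\kappa$ bound both the number of pairs $(J,\psi)$ and the number of components of $\R\setminus\Sigma_0$. By \eqref{iota}, a path of length at most $n$ from $x$ ends at a point with number
$$\pm\iota(x)+\sum n_{J,\psi}\,c_{J,\psi},\qquad |n_{J,\psi}|\le n .$$
A point is determined by its number and its component. $\Box$

\medskip
We shall use Trofimov's theorem \cite{Tr} in the following form. \emph{The vertex set of a connected, locally finite, vertex-transitive graph of polynomial growth has a partition into finite blocks, invariant under all automorphisms, such that the group induced on the blocks is finitely generated and virtually nilpotent and has finite stabilizers.}

Suppose that (U) does not hold with any bounded $C$. Fix $d$, $\ell$ and the case (a) or (b), and choose examples $(Z_\nu,W_\nu)$ for which it fails with $C=\nu$, $\nu=1,2,\dots$. For the moment we weaken (U) by requiring the inclusion only at the points of the support of $L$; call this property (U$_0$), and choose the examples so that (U$_0$) fails. A finite grid satisfies (U$_0$) with $R=\pi$ and all steps zero, so $|Z_\nu|>\nu$. The argument below uses only that $|Z_\nu|\to\infty$, and it proves (U) for almost all $\nu$. It will therefore give (U) for all grids with $M$ greater than a bounded number, and (U$_0$) for all grids.

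\medskip
{\it A generic orbit.} Take the ultraproduct of the examples along a nonprincipal ultrafilter. We get an algebraically closed field $\C^*$ with a complex conjugation, an uncountable subset $Z^*$, a finite set $\Sigma^*$, and polynomials $W^*,V^*$ with no factor in one variable. Let $k\subset\C^*$ be a countable algebraically closed subfield, stable under conjugation, which contains $\Sigma^*$ and the coefficients of $W^*$ and $V^*$.

Choose $t\in Z^*\setminus k$, and let $\Orb$ be its connected component in the graph of $V^*$. Neighbours of elements of $k$ lie in $k$, so $\Orb$ avoids $k$ and in particular $\Sigma^*$. By Lemma 3, $\Orb\subset Z^*$ and $\Orb$ has polynomial growth. In case (b) the growth is linear.

Let $\Omega$ be the algebraic closure of $k(t)$ in $\C^*$. The group $\Aut(\Omega/k)$ is transitive on $\Omega\setminus k$ and preserves the graph. Hence the stabilizer $\mathcal H$ of the component $\Orb$ is transitive on $\Orb$, and it contains every automorphism that maps $t$ into $\Orb$. We can apply Trofimov's theorem; if $\Orb$ is finite, we take it as a single block. Let $\Gamma$ be the group induced by $\mathcal H$ on the blocks. It is finitely generated and virtually nilpotent, and it has finite stabilizers.

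\medskip
{\it A curve with automorphisms.} For a block $B$ put $p_B(Y)=\prod_{y\in B}(Y-y)$. Let $F$ be the field generated over $k$ by the coefficients of all the $p_B$. The group $\Gamma$ acts faithfully on $F$.

Let $B_0$ be the block of $t$. It is preserved by $\Aut(\Omega/k(t))$, so the coefficients of $p_{B_0}$ lie in $k(t)$. They are not all in $k$. By L\"uroth's theorem they generate a field $k(w)$, where $w=R_0(t)$ is a nonconstant rational function.

An automorphism of $\Omega/k$ fixes $w$ exactly when it preserves $B_0$, and it then belongs to $\mathcal H$. Hence $\Aut(\Omega/k(w))$ acts on $F$ through the finite stabilizer $G\subset\Gamma$ of $B_0$. So $F/k(w)$ is a finite Galois extension with group $G$. Thus $F$ is the function field of a smooth projective curve $X$ over $k$, and $\Gamma\subset\Aut X$.

If $\Orb$ is finite, then $R_0$ is constant on $\Orb$. We take $R=R_0$ and all steps zero, and go directly to the last part of the argument.

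Otherwise $\Gamma$ is infinite, so $X$ has genus $0$ or $1$. In genus $1$ let $\G$ be the group of translations of $X$. In genus $0$ let $\G$ be the identity component of the Zariski closure of $\Gamma$ in $PGL_2(k)$. It is nilpotent and nontrivial, so it is the additive or the multiplicative group. In every case $\G$ is a connected one-dimensional algebraic group, normalized by $\Gamma$, which acts simply transitively on an open subset of $X$. The subgroup $\Lambda=\Gamma\cap\G$ has finite index in $\Gamma$. We write $\G$ additively. Each $\gamma\in\Gamma$ has the form
$$u\mapsto\omega u+\eta ,$$
where the automorphism $\omega$ of $\G$ is identified with the root of unity by which it multiplies the invariant differential $du$.

\medskip
{\it The multiplier is $\pm1$.} In case (b) the growth is linear, so $\Lambda$ has rank one. Then $\omega$ acts as $1$ or as $-1$ on some element of infinite order. One of the endomorphisms $\omega\mp1$ of $\G$ has infinite kernel and is therefore zero.

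In case (a) complex conjugation fixes every point of $\Orb$. So it fixes the coefficients of the $p_B$, which $\Gamma$ permutes. It follows that conjugation preserves $F$ and commutes with $\Gamma$ on $F$. As $\Lambda$ is infinite, the $\Lambda$-invariant differentials of $F/k$ form the line $k\,du$. Conjugation acts antilinearly on this line and commutes with multiplication by $\omega$. Hence $\omega=\bar\omega$, and $\omega=\pm1$.

\medskip
{\it The Weierstrass function.} If $\Gamma$ contains elements with $\omega=-1$, place the origin at a fixed point of one of them in the open orbit of $\G$. Choose this element in $G$ if possible. Let $\Lambda_0$ be the torsion subgroup of $\Lambda$; it is finite. Then
$$\Gamma\subset\Lambda\rtimes\{\pm1\},\qquad G\subset\Lambda_0\rtimes\{\pm1\}.$$
The group $\G/\Lambda_0$ is the smooth locus of a Weierstrass cubic, possibly singular. Its abscissa $\wp\in F$ is even and $\Lambda_0$-invariant. So $\wp$ is $G$-invariant, and $\wp\in k(w)$. We write $\wp=R(t)$.

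Any $y\in\Orb$ is the image of $t$ under an element of $\mathcal H$. Applying this element to the equality $R(t)=\wp(u)$, we find
\begin{equation}\label{step}
R(y)=\wp(u+\eta_y),\qquad \eta_y\in\Lambda/\Lambda_0 .
\end{equation}
In case (b) the group $\Lambda/\Lambda_0$ is cyclic.

\medskip
{\it Return to the complex numbers.} The curve $W^*=0$ has at most $d$ components. Each has a generic point $(t,y)$ with $y\in\Orb$. By \eqref{step}, $R\times R$ maps the whole component into $E_{\eta_y}$. So (U) holds for $W^*$, with some finite $\deg R$ and, in case (b), some integers $m_i$.

Fix these integers. The group law on a cubic is given by polynomial formulas. Hence the existence of $R$, of $g_2,g_3$ and of the steps, viewed as points of the cubic, is a first-order statement about the coefficients of $W^*$. By \L o\'s's theorem it holds for $W_\nu$ for almost all $\nu$. This is a contradiction for large $\nu$. We have arrived at the main result.

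\begin{tm}
Let $L$ be $d$-sparse and preserve one space $\Pi_N$, with \eqref{range}. Suppose that (a) the grid is real with at most $\ell$ accumulation points, or (b) $L$ has bandwidth at most $d$. Then there are a nonconstant rational function $R$ of degree at most $C(d,\ell)$, a possibly degenerate Weierstrass function $\wp$, and constant steps $\eta_1,\dots,\eta_d$ such that
$$L_{xy}\ne0\quad\Longrightarrow\quad(R(x),R(y))\in E_{\eta_1}\cup\dots\cup E_{\eta_d}.$$
If $M>C(d,\ell)$, the same inclusion holds on the whole curve $W=0$. In case (b) the steps are bounded integer multiples of one step $\eta$, so that $R$ maps each connected component of the support graph into one grid $\wp(u_0+s\eta)$, $s\in\mathbb Z$.
\end{tm}

In the degenerate cases we allow $u_0=\infty$, which gives the constant grid at the singular point of the cubic. The coefficients of $L$ are described by Theorem 1 and formula \eqref{res}.

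\section{Concluding remarks}

Theorem 4 explains why the Sklyanin algebra takes the place of $sl_2$ in Turbiner's problem. Let $\wp$ be nondegenerate and let $\eta$ have infinite order. Let $W_m$ be the equation of $E_0\cup E_\eta\cup\dots\cup E_{m\eta}$, and let $N\ge2m+1$. By Lemma 2, $\dim\D_N(W_m)=(2m+1)^2$. The four Sklyanin generators with shifts $\pm\eta/2$ preserve $\Theta_N$ in a suitable representation \cite{Sk}, and products of $2m$ of them lie in $\D_N(W_m)$. By \cite[Proposition 2.1 and Lemmas 3.3--3.5]{RR}, these products span a space of dimension at least
$$1+8+16+\dots+8m=(2m+1)^2 .$$
Their independence is kept on $\Theta_N$, since values at $2m+1$ generic points can be prescribed there. So $\D_N(W_m)$ consists exactly of the polynomials of degree $2m$ in the Sklyanin generators. When $\deg R=1$, this identifies the band operators of Theorem 4 with such $\wp$ and $\eta$, for large $N$ and $M$.

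Some condition on the spacing is necessary in Theorem 3. In \eqref{A} take $b$ generic, $a_1=a_3=a_5=b$ and $a_2=a_4=a_6=-b$. Since $\mathcal A(\pm b)=0$, the operator preserves the multiples of $\sigma(u\pm b)$. On this subspace it has the same form, with $N-1$ in place of $N$ and one pair $\pm b$ replaced by $\eta\pm b$. Repeating the argument, we see that the four spaces $\Pi_{N-3},\dots,\Pi_N$ are invariant on an elliptic grid.

For infinite grids, conditions (a) and (b) cannot simply be omitted. Let $\gamma(x)=(\alpha_\gamma x+\beta_\gamma)/(c_\gamma x+d_\gamma)$ run over the generators of a real Schottky group of rank two and their inverses. The operator
$$(Lf)(x)=\sum_\gamma(c_\gamma x+d_\gamma)^Nf(\gamma(x))$$
is $4$-sparse on a generic real orbit and preserves $\Pi_N$. Its graph has exponential growth, whereas the conclusion of Theorem 4 implies polynomial growth. This orbit accumulates at a Cantor set.

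Two questions remain open. The constant $C(d,\ell)$ is obtained by compactness, and we have no explicit value for it. Also, for a \emph{finite} non-real grid and a matrix which is not banded we have proved only Theorem 1. For $d=1$ that theorem gives, in the range \eqref{range}, the known fact that monomial automorphisms of Reed--Solomon codes come from M\"obius maps \cite{Du}. For general $d$ one would like to know whether a large finite set, almost invariant under a correspondence of bounded degree, forces that correspondence to come from a one-dimensional algebraic group. The proof of Theorem 4 shows that it does for real sets.

\end{document}
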